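\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{rmk}[theo]{Remark}

\title{A Short Proof of the Hydrodynamic Limit for the Fleming-Viot Process with McKean-Vlasov Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

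\begin{document}
\maketitle

\begin{abstract}
In a Fleming-Viot system, $N$ particles diffuse in an open set $U\subseteq\R^d$, and a particle which reaches $\partial U$ is restarted from the position of one of the others. Tough and Nolen allowed the drift to depend on the empirical measure, and proved that this measure converges as $N\to\infty$ to the law of a killed McKean-Vlasov process conditioned on survival. We give a short proof of their theorem. When the drift is frozen along the limit, a product over the particles yields a Gaussian concentration estimate. Girsanov's theorem and Gronwall's inequality then transfer the convergence to the original system. The proof needs no tightness argument and no partial differential equation. It applies to every open set, and to drifts which are only measurable in space.
\end{abstract}

\tableofcontents

\section{Introduction}

The law of a killed Markov process conditioned on survival is the basic object in the theory of quasi-stationary distributions; see \cite{MV} for a survey. It is hard to simulate directly, since few paths survive for long. The Fleming-Viot particle system avoids this difficulty by replacing each killed particle with a copy of a surviving one. This paper concerns the version in which the particles also interact through their drift.

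Let $U\subseteq\R^d$ be a non-empty open set, and let $\cP(U)$ be the set of Borel probability measures on $U$, with the topology of weak convergence. We fix a Borel function $b:\cP(U)\times U\to\R^d$ with $|b|\le B<\infty$.

\begin{defin}[The $N$-Particle System]\label{def:informal}
For $N\ge2$, the particles $X^1,\dots,X^N$ move in $U$ according to
\begin{equation}\label{eq:FV}
dX^i_t=b(m^N_t,X^i_t)\,dt+dW^i_t,\qquad m^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
with independent Brownian motions $W^i$. On reaching $\partial U$, a particle is moved at once to the position of one of the other $N-1$ particles, selected uniformly. We write $NJ^N_t$ for the total number of these jumps during $[0,t]$.
\end{defin}

For $b\equiv0$ this system is due to Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM}. The convergence of $m^N_t$ to the conditioned law of Brownian motion was proved in \cite{BHM}, and Grigorescu and Kang \cite{GK} obtained the joint limit of the processes $m^N$ and $J^N$. For particles which move as independent copies of a general Markov process, Villemonais \cite{V} gave a martingale proof with an error of order $N^{-1/2}$, and C\'erou, Delyon, Guyader and Rousset \cite{CDGR} proved a central limit theorem. Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} recently bounded the weak error uniformly in time in the Brownian case. In all of these limit theorems the particles are independent between jumps.

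The system \eqref{eq:FV} was introduced by Tough and Nolen \cite{TN}. Its limit is described by the killed McKean-Vlasov equation
\begin{equation}\label{eq:MKV}
\begin{gathered}
dX_t=b(m_t,X_t)\,dt+dW_t,\quad 0\le t\le\tau=\inf\{s:X_s\notin U\},\qquad X_0\sim\nu,\\
m_t=\mathcal L(X_t\mid\tau>t),\qquad J_t=-\ln\PP(\tau>t).
\end{gathered}
\end{equation}
Their main result \cite[Theorem 2.9]{TN} is that $(m^N,J^N)\to(m,J)$ in probability, uniformly on compact time intervals. They assume that $\partial U$ is smooth and satisfies a uniform interior ball condition, and that $b$ is jointly continuous and Lipschitz in the measure.

Their proof, which is the only one we know of, establishes tightness and then identifies the limit points. Mass near the boundary is controlled by a coupling with Bessel processes, constructed by ordinal induction. Limit points are shown to have densities by an analysis of the genealogy of the particles. This makes available a uniqueness theorem of Porretta \cite{P} for the Fokker-Planck equation. Since that theorem concerns bounded domains, a coupling with a second particle system on a truncated domain is also needed.

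\subsection*{Summary of results}

We prove the theorem of Tough and Nolen (Theorem \ref{theo:main} below) without any of these four ingredients. In their place we use one estimate, Proposition \ref{prop:conc}, whose proof rests on the strong Markov property and the inequality $1+a\le e^a$. No result of \cite{TN}, or of any other paper on Fleming-Viot systems, is assumed. The hypotheses on $\partial U$ and the continuity of $b$ in space play no part in the argument, so we omit them.

\section{Statement of Results}

We first make Definition \ref{def:informal} precise, as in \cite[Definition 2.1]{TN}.

\begin{defin}[Weak Solution to \eqref{eq:FV}]\label{def:weak}
A weak solution consists of an $Nd$-dimensional Brownian motion $(W^1,\dots,W^N)$ for a right-continuous filtration $(\cF_t)$, stopping times $0=\tau_0\le\tau_1\le\dots$ with limit $\tau_\infty$, and an adapted c\`adl\`ag $U^N$-valued process $(X^1_t,\dots,X^N_t)_{t<\tau_\infty}$, such that for every $k\ge0$:
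\begin{enumerate}
\item Equation \eqref{eq:FV} holds on $[\tau_k,\tau_{k+1})$, and $\tau_{k+1}=\inf\{t>\tau_k:X^i_{t-}\in\partial U\text{ for some }i\}$.
\item If $\tau_{k+1}<\infty$, then exactly one index $\ell$ has $X^\ell_{\tau_{k+1}-}\in\partial U$. The other particles are continuous at $\tau_{k+1}$, and the conditional law of $X^\ell_{\tau_{k+1}}$ given $\cF_{\tau_{k+1}-}$ is $\frac1{N-1}\sum_{j\ne\ell}\delta_{X^j_{\tau_{k+1}-}}$.
\end{enumerate}
For $t\ge\tau_\infty$ we put $J^N_t=\infty$ and, arbitrarily, $m^N_t=m^N_0$.
\end{defin}

A solution with any given initial law can be built one jump at a time, since two particles almost surely do not exit together (see the end of the Appendix). We do not assume that $\tau_\infty=\infty$. For irregular domains this can fail, as Lin and Lu \cite{LL} have recently shown.

Let $\cW$ be the Wasserstein-1 distance on $\cP(U)$ for the cost $1\wedge|x-y|$, which metrises weak convergence. Let $\|\mu-\mu'\|_{\TV}=\sup_A|\mu(A)-\mu'(A)|$, so that $\cW(\mu,\mu')\le\|\mu-\mu'\|_{\TV}\le1$. Apart from $b$ being bounded and Borel, our only assumption is the following.

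\begin{cond}\label{cond:lip}
There is $L<\infty$ such that $|b(\mu,x)-b(\mu',x)|\le L\,\cW(\mu,\mu')$ for all $x\in U$ and $\mu,\mu'\in\cP(U)$.
\end{cond}

A weak solution to \eqref{eq:MKV} is called global if $\PP(\tau>t)>0$ for every $t$.

\begin{prop}[The McKean-Vlasov Process]\label{prop:MKV}
Assume Condition \ref{cond:lip}. For each $\nu\in\cP(U)$, equation \eqref{eq:MKV} has a global weak solution, which is unique in law. The map $t\mapsto(m_t,J_t)$ is continuous.
\end{prop}

\begin{theo}[Hydrodynamic Limit Theorem]\label{theo:main}
Assume Condition \ref{cond:lip}. Let $\nu\in\cP(U)$, and let $(m,J)$ be given by \eqref{eq:MKV}. For each $N$ take a weak solution to \eqref{eq:FV}, and suppose that $\cW(m^N_0,\nu)\to0$ in probability. Then for every $T<\infty$,
\[
\sup_{0\le t\le T}\Big(\cW(m^N_t,m_t)+|J^N_t-J_t|\Big)\longrightarrow0\quad\text{in probability as }N\to\infty.
\]
In particular, $\PP(\tau_\infty\le T)\to0$.
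\end{theo}

\begin{rmk}
This contains \cite[Theorem 2.9]{TN}, where the systems are defined for all time and the same conclusion is written using a metric $d^\infty$ for locally uniform convergence. Tough and Nolen note in \cite[Remark 2.5]{TN} that, for jointly continuous $b$, a Lipschitz bound in total variation is enough. We recover this extension in Section \ref{sec:TV}. They also note that their method works whenever \eqref{eq:MKV} has uniqueness in law. Ours does use a Lipschitz bound.
\end{rmk}

\section{Proof Strategy for Sections \ref{sec:conc} and \ref{sec:hydro}}

We write $\mu(f)=\int f\,d\mu$. Following Villemonais \cite{V}, we multiply the mass of the system by $q=1-\frac1N$ at every jump. That is, we set
\begin{equation}\label{eq:gamma}
p^N_t=q^{NJ^N_t},\qquad\gamma^N_t=p^N_t\,m^N_t,\qquad\qquad p_t=e^{-J_t},\qquad\gamma_t=p_t\,m_t,
\end{equation}
so that $\gamma^N_t=0$ for $t\ge\tau_\infty$. Our aim is to compare $\gamma^N_t$ with $\gamma_t$.

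Suppose first that the drift $b(m^N_s,x)$ is replaced with the frozen drift $b(m_s,x)$. The particles are then independent between jumps. In this situation Villemonais obtains a martingale by summing a space-time harmonic function over the particles, and he bounds its variance. In Section \ref{sec:conc} we take a product over the particles in place of the sum. The result is that a deviation of size $r$ has probability at most $2e^{-Nr^2/12}$. Exponential bounds of this kind are familiar for particle models in discrete time \cite{DR}.

An exponential bound is strong enough to survive a change of measure. Let $Nh_N(t)$ be the relative entropy of the true system with respect to the frozen one on $[0,t]$. In Section \ref{sec:hydro} we show that
\[
\EE\big[\cW(m^N_t,m_t)^2\big]\le C\,h_N(t)+o(1),\qquad h_N(t)\le\frac{L^2}2\int_0^t\EE\big[\cW(m^N_s,m_s)^2\big]ds,
\]
and we conclude by Gronwall's inequality. This way of passing from an exponential estimate to a mean-field limit is borrowed from the theory of interacting diffusions without killing. See Jabin and Wang \cite{JW} for the entropy inequality combined with Gronwall's, and Lacker \cite{L} for the change of measure to a frozen drift.

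\section{A Concentration Estimate for the $N$-Particle System with Frozen Drift}\label{sec:conc}

Let $\beta:[0,\infty)\times U\to\R^d$ be Borel with $|\beta|\le B$, and extend it by zero outside $U$. We use the following textbook consequences of Girsanov's theorem, which hold for bounded Borel drifts in any dimension; see \cite[Sections 3.5, 5.3 and 5.4]{KS} and \cite[Chapter 6 and Section 10.1]{SV}. The equation
\[
dY_r=\beta(r,Y_r)\,dr+dW_r,\qquad Y_s=x,
\]
has a weak solution with a unique law $P^\beta_{s,x}$. These laws form a measurable strong Markov family. Uniqueness also holds locally: if a process solves the equation from a stopping time until it leaves an open set, or until a fixed time if that comes first, then given the past it is distributed as this diffusion on that interval. We write $P^\beta_\nu$ for the law started from $\nu$ at time $0$, and $\tau$ for the exit time from $U$.

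By a \emph{test function} we mean a Borel function $f:U\to[0,1]$. For a fixed $t>0$ we put
\begin{equation}\label{eq:u}
u_f(s,x)=E^\beta_{s,x}\big[f(Y_t)\,;\,Y_r\in U\text{ for all }r\in[s,t]\big],\qquad0\le s\le t,\quad x\in\R^d.
\end{equation}
Thus $0\le u_f\le1$, $u_f(t,\cdot)=f$ on $U$, and $u_f(s,x)=0$ for $x\notin U$.

\begin{prop}\label{prop:conc}
Suppose that under a probability measure $\QQ$ the particles satisfy Definition \ref{def:weak} up to time $t$, with the drift $\beta(s,X^i_s)$ in place of $b(m^N_s,X^i_s)$. For a test function $f$, let
\[
D_f=\gamma^N_t(f)-m^N_0\big(u_f(0,\cdot)\big).
\]
Then $\QQ(|D_f|\ge r)\le2e^{-Nr^2/12}$ for all $r\ge0$, and $\EE_\QQ\big[e^{ND_f^2/24}\big]\le3$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:conc}}

Write $u=u_f$, fix $\lambda\in[-\frac12,\frac12]$, and define
\[
\sigma_k=\tau_k\wedge t,\qquad\Pi_k=\prod_{i=1}^N\Big(1+\lambda\,p^N_{\sigma_k}\,u(\sigma_k,X^i_{\sigma_k})\Big).
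\]
We claim that
\begin{equation}\label{eq:super}
\EE_\QQ[\Pi_{k+1}\mid\cF_{\sigma_k}]\le e^{2\lambda^2q^{2k}}\,\Pi_k.
\end{equation}
If $\tau_k\ge t$ then $\Pi_{k+1}=\Pi_k$, so we work on $\{\tau_k<t\}$. There we set
\[
a_i=\lambda q^k\,u\big(\sigma_{k+1},X^i_{\sigma_{k+1}-}\big),\qquad\text{so that}\qquad|a_i|\le|\lambda|q^k\le\tfrac12.
\]

\step{Step 1: between jumps}
We show that
\begin{equation}\label{eq:between}
\EE_\QQ\Big[\prod_i(1+a_i)\Bigm|\cF_{\sigma_k}\Big]=\Pi_k.
\end{equation}
Given $\cF_{\sigma_k}$, the particles move on $[\sigma_k,\sigma_{k+1})$ as independent diffusions $Y^1,\dots,Y^N$ with drift $\beta$. Let these diffusions run on to time $t$ with no jumps, and consider
\[
G=\prod_i\Big(1+\lambda q^kf(Y^i_t)\,\one\{Y^i\text{ stays in }U\text{ during }[\sigma_k,t]\}\Big).
\]
By independence, the mean of $G$ is $\Pi_k$. By the strong Markov property of $(Y^1,\dots,Y^N)$ and independence again, the conditional mean of $G$ given the paths up to time $\sigma_{k+1}$ is $\prod_i(1+\lambda q^ku(\sigma_{k+1},Y^i_{\sigma_{k+1}}))$. This gives \eqref{eq:between}.

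\step{Step 2: at a jump}
If $\tau_{k+1}>t$, then $\Pi_{k+1}=\prod_i(1+a_i)$. If $\tau_{k+1}\le t$, then the killed particle $\ell$ has $a_\ell=0$. After the jump, the factor of each particle $i\ne\ell$ is $1+qa_i$. The factor of particle $\ell$ is $1+qa_j$, with $j\ne\ell$ chosen uniformly. Since $\frac q{N-1}=\frac1N$, on this event we have
\begin{align*}
\frac{\EE_\QQ[\Pi_{k+1}\mid\cF_{\tau_{k+1}-}]}{\prod_i(1+a_i)}
&=\Big(1+\frac1N\sum_ia_i\Big)\prod_i\Big(1-\frac1N\,\frac{a_i}{1+a_i}\Big)\\
&\le\exp\Big(\frac1N\sum_i\frac{a_i^2}{1+a_i}\Big)\le e^{2\lambda^2q^{2k}}.
\end{align*}
Here all the factors are positive, and we applied $1+a\le e^a$ to each. Together with \eqref{eq:between}, this proves \eqref{eq:super}.

\step{Step 3: summing over the jumps}
Since $\sum_{k\ge0}q^{2k}\le\sum_{k\ge0}q^k=N$, we obtain $\EE_\QQ[\Pi_k/\Pi_0]\le e^{2\lambda^2N}$ for every $k$. As $e^{a-a^2}\le1+a\le e^a$ for $|a|\le\frac12$, it follows that
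\[
\EE_\QQ\exp\Big(\lambda N\big[\gamma^N_{\sigma_k}(u(\sigma_k,\cdot))-m^N_0(u(0,\cdot))\big]\Big)\le e^{3\lambda^2N}.
\]
Now let $k\to\infty$. If $t<\tau_\infty$, then $\gamma^N_{\sigma_k}(u(\sigma_k,\cdot))$ equals $\gamma^N_t(f)$ for large $k$. Otherwise it lies in $[0,q^k]$, and so tends to $0=\gamma^N_t(f)$. Fatou's lemma gives $\EE_\QQ[e^{\lambda ND_f}]\le e^{3\lambda^2N}$.

Since $|D_f|\le1$, it is enough to prove the tail bound for $r\le1$. This is Markov's inequality with $\lambda=\pm r/6$. Finally, the tail bound gives $\EE_\QQ[e^{ND_f^2/24}]\le1+\int_1^\infty2y^{-2}\,dy=3$.\qed

\section{Hydrodynamic Limit Theorem}\label{sec:hydro}

In this section we prove Theorem \ref{theo:main}, and then Proposition \ref{prop:MKV}, whose proof does not involve the particles. Both use the following elementary facts about a single diffusion, which are proved in the Appendix.

\begin{lem}\label{lem:diff}
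Let $\beta$ be as in Section \ref{sec:conc}, and let $\nu\in\cP(U)$ and $t>0$. Then:
\begin{itemize}
\item[(i)] $P^\beta_\nu(\tau>t)\ge c_t:=e^{-B^2t}P^0_\nu(\tau>t)^2>0$.
\item[(ii)] $P^\beta_\nu(\tau=t)=0$.
\item[(iii)] For every test function $f$, the function $u_f(0,\cdot)$ is continuous on $U$.
\end{itemize}
\end{lem}

To pass from $\gamma$ to $m$ we shall use the following inequality, valid for $p,p'\ge0$, $\mu,\mu'\in\cP(U)$ and any test function $f$:
\begin{equation}\label{eq:normalise}
p\,|\mu'(f)-\mu(f)|\le|p'\mu'(f)-p\mu(f)|+|p'-p|.
\end{equation}

In the setting of Theorem \ref{theo:main}, we take $\beta(s,x)=b(m_s,x)$. The solution of \eqref{eq:MKV} then has law $P^\beta_\nu$ up to time $\tau$, so that $\gamma_t(f)=\nu(u_f(0,\cdot))$. We define
\begin{equation}\label{eq:h}
\theta^i_s=b(m^N_s,X^i_s)-b(m_s,X^i_s),\qquad h_N(t)=\frac1{2N}\sum_{i=1}^N\EE\int_0^t|\theta^i_s|^2\,ds,\qquad h(t)=\limsup_{N\to\infty}h_N(t),
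\end{equation}
with $\theta^i_s=0$ for $s\ge\tau_\infty$. The function $h$ is non-decreasing, and $h(t)\le2B^2t$.

\begin{prop}\label{prop:entropy}
For every $t>0$ and every finite set $F$ of test functions,
\begin{align}
\limsup_{N\to\infty}\EE\Big[\max_{f\in F}|\gamma^N_t(f)-\gamma_t(f)|^2\Big]&\le24\,h(t),\label{eq:e1}\\
\limsup_{N\to\infty}\EE\Big[\max_{f\in F}|m^N_t(f)-m_t(f)|^2\Big]&\le96\,p_t^{-2}h(t),\label{eq:e2}\\
\limsup_{N\to\infty}\EE\big[\cW(m^N_t,m_t)^2\big]&\le96\,p_t^{-2}h(t).\label{eq:e3}
\end{align}
\end{prop}

\subsection{Proof of Proposition \ref{prop:entropy}}

\step{Step 1: freezing the drift}
Since the $\theta^i$ are bounded, we may define a probability measure by $d\QQ=Z_t\,d\PP$, where
\[
Z_s=\exp\Big(-\sum_i\int_0^s\theta^i_r\cdot dW^i_r-\frac12\sum_i\int_0^s|\theta^i_r|^2\,dr\Big).
\]
By Girsanov's theorem, under $\QQ$ the particles have drift $\beta(s,X^i_s)$ up to time $t$. The jump rule is unchanged. Indeed, the density of $\QQ$ on $\cF_{\tau_k}$ is $Z_{t\wedge\tau_k}$, which is $\cF_{\tau_k-}$-measurable because $Z$ is continuous and adapted. Hence the configuration at time $\tau_k$ has the same conditional law given $\cF_{\tau_k-}$ under both measures, and Proposition \ref{prop:conc} applies to $\QQ$.

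We have $\EE[\ln Z_t]=-Nh_N(t)$. For any bounded random variable $\Psi$, Jensen's inequality $\EE[N\Psi+\ln Z_t]\le\ln\EE[Z_te^{N\Psi}]$ therefore reads
\begin{equation}\label{eq:jensen}
\EE[\Psi]\le h_N(t)+\frac1N\ln\EE_\QQ\big[e^{N\Psi}\big].
\end{equation}

\step{Step 2: finitely many test functions}
Take $\Psi=\frac1{24}\max_{f\in F}D_f^2$. Proposition \ref{prop:conc} gives $\EE_\QQ[e^{N\Psi}]\le3|F|$, so that
\[
\EE\Big[\max_{f\in F}D_f^2\Big]\le24\,h_N(t)+\frac{24\ln(3|F|)}N.
\]
By Lemma \ref{lem:diff}(iii), the bounded random variables $m^N_0(u_f(0,\cdot))$ converge in probability to $\nu(u_f(0,\cdot))=\gamma_t(f)$. This proves \eqref{eq:e1}. For \eqref{eq:e2} we may assume that $F$ contains the constant function $1$. Then \eqref{eq:normalise} gives $p_t\max_F|m^N_t(f)-m_t(f)|\le2\max_F|\gamma^N_t(f)-\gamma_t(f)|$, and \eqref{eq:e2} follows.

\step{Step 3: the Wasserstein distance}
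Given $\epsilon>0$, partition $U$ into Borel sets $A_0,\dots,A_n$ such that $m_t(A_0)\le\epsilon$ and $A_1,\dots,A_n$ have diameter at most $\epsilon$. Let $F$ consist of the indicators of all unions of these sets. Any $\mu\in\cP(U)$ can be coupled with $m_t$ by first matching mass $\mu(A_j)\wedge m_t(A_j)$ within each $A_j$, at a total cost of at most $2\epsilon$. The remaining mass is $\sum_j(\mu(A_j)-m_t(A_j))^+$, and it costs at most $1$ per unit. Thus
\[
\cW(\mu,m_t)\le2\epsilon+\max_{f\in F}|\mu(f)-m_t(f)|.
\]
The bound in \eqref{eq:e2} does not depend on $F$. Taking $\mu=m^N_t$, and letting $N\to\infty$ and then $\epsilon\to0$, we obtain \eqref{eq:e3}.\qed

\subsection{Proof of Theorem \ref{theo:main}}\label{subsec:main}

\step{Step 1: the entropy vanishes}
Condition \ref{cond:lip} gives $|\theta^i_s|\le L\,\cW(m^N_s,m_s)$. By Fatou's lemma for bounded integrands and \eqref{eq:e3}, for $t\le T$ we have
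\[
h(t)\le\frac{L^2}2\int_0^t\limsup_{N\to\infty}\EE\big[\cW(m^N_s,m_s)^2\big]\,ds\le48L^2p_T^{-2}\int_0^th(s)\,ds.
\]
Gronwall's inequality shows that $h\equiv0$.

\step{Step 2: fixed times}
Let $t>0$. By \eqref{eq:e3}, $\cW(m^N_t,m_t)\to0$ in probability. By \eqref{eq:e1} with $f=1$, $p^N_t\to p_t>0$ in probability. Hence $\PP(\tau_\infty\le t)=\PP(p^N_t=0)\to0$, and
\[
J^N_t=\frac{\ln p^N_t}{N\ln(1-1/N)}\longrightarrow-\ln p_t=J_t\quad\text{in probability.}
\]
At $t=0$ the convergence of $(m^N_t,J^N_t)$ holds by assumption.

\step{Step 3: uniformity in time}
Fix $n\ge1$, put $\delta=T/n$ and $t_j=j\delta$, and work on $\{\tau_\infty>T\}$. At most $N(J^N_{t_{j+1}}-J^N_{t_j})$ particles jump during $(t_j,t_{j+1}]$, and the others follow \eqref{eq:FV} throughout this interval. Coupling each particle with itself, we find for all $t\in[t_j,t_{j+1}]$ that
\[
\cW(m^N_t,m^N_{t_j})+|J^N_t-J^N_{t_j}|\le2(J^N_{t_{j+1}}-J^N_{t_j})+B\delta+\frac1N\sum_{i=1}^N\sup_{t_j\le s\le t_{j+1}}|W^i_s-W^i_{t_j}|.
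\]
By Step 2 and the weak law of large numbers, the right side converges in probability to $2(J_{t_{j+1}}-J_{t_j})+B\delta+\kappa\sqrt\delta$, where $\kappa=\EE\sup_{s\le1}|W_s|$. Let $\omega$ be the modulus of continuity of $(m,J)$ on $[0,T]$. Using Step 2 again at $t_0,\dots,t_n$, we obtain
\[
\sup_{t\le T}\Big(\cW(m^N_t,m_t)+|J^N_t-J_t|\Big)\le3\omega(\delta)+B\delta+\kappa\sqrt\delta+R_N,
\]
where $R_N\to0$ in probability for each fixed $n$. Letting $n\to\infty$ completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:MKV}}

We use the contraction argument in total variation of \cite[Proposition C.1]{CF}, \cite[Section 8.3]{TN} and \cite[Section 2]{J}. Let $\beta,\beta'$ be two drifts as in Section \ref{sec:conc}. Girsanov's theorem and Pinsker's inequality show that the laws of the paths on $[0,t]$ satisfy
\begin{equation}\label{eq:pinsker}
\big\|P^\beta_\nu-P^{\beta'}_\nu\big\|_{\TV}^2\le\frac14\int_0^t\sup_x|\beta(s,x)-\beta'(s,x)|^2\,ds.
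\end{equation}
For a measurable map $\mu:[0,\infty)\to\cP(U)$, define $\Phi(\mu)_t=P^\beta_\nu(Y_t\in\cdot\mid\tau>t)$ with $\beta(s,x)=b(\mu_s,x)$. By Lemma \ref{lem:diff}(i), \eqref{eq:normalise} and \eqref{eq:pinsker}, for $t\le T$ we have
\[
\|\Phi(\mu)_t-\Phi(\mu')_t\|_{\TV}^2\le L^2c_T^{-2}\int_0^t\|\mu_s-\mu'_s\|_{\TV}^2\,ds.
\]
By induction, $\sup_{t\le T}\|\Phi^n(\mu)_t-\Phi^n(\mu')_t\|^2_{\TV}\le(L^2c_T^{-2}T)^n/n!$. Since total variation is a complete metric, the iterates of $\Phi$ converge locally uniformly to a fixed point $m$, and there is no other fixed point.

The diffusion with drift $b(m_s,x)$, stopped at $\tau$, is a global weak solution of \eqref{eq:MKV}. Conversely, the conditional laws of any global weak solution form a fixed point of $\Phi$. Its drift is therefore $b(m_s,x)$, which determines its law.

Finally, let $f$ be bounded and continuous on $U$. By Lemma \ref{lem:diff}(ii) and the fact that $\tau>0$, the map $s\mapsto f(X_s)\one\{\tau>s\}$ is almost surely continuous at each fixed time. Hence $\gamma_t(f)$ and $p_t=\gamma_t(1)>0$ are continuous in $t$, and so is $(m_t,J_t)$.\qed

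\section{Drifts which are Lipschitz in Total Variation}\label{sec:TV}

This section is a supplement, and is not used in the proof of Theorem \ref{theo:main}.

\begin{prop}\label{prop:TV}
Proposition \ref{prop:MKV} and Theorem \ref{theo:main} remain true if, in place of Condition \ref{cond:lip}, the drift $b$ is jointly continuous and satisfies $|b(\mu,x)-b(\mu',x)|\le L\|\mu-\mu'\|_{\TV}$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{prop:MKV} used only this weaker bound, and that of Proposition \ref{prop:entropy} used no Lipschitz bound. It is therefore enough to replace Step 1 of Section \ref{subsec:main}, that is, to show that $h\equiv0$. Fix $0<t\le T$.

\step{Step 1: sets of small measure}
Repeat the proof of Proposition \ref{prop:conc} with $(p^N_{\sigma_k})^2$ in place of $\lambda p^N_{\sigma_k}$, and so with $q^{2k}$ in place of $\lambda q^k$. Now $a_i\in[0,1]$, and the ratio computed at a jump is
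\[
\Big(1+\frac qN\sum_ia_i\Big)\prod_i\Big(1-\frac{1+q}N\,\frac{a_i}{1+a_i}\Big)\le1,
\]
because $\frac{1+q}{1+a_i}\ge q$. Hence $\EE_\QQ[\Pi_k/\Pi_0]\le1$. Using $e^{a/2}\le1+a\le e^a$ on $[0,1]$ and letting $k\to\infty$, we obtain $\EE_\QQ[e^{N\Psi}]\le1$ for $\Psi=\frac12(p^N_t)^2m^N_t(f)-m^N_0(u_f(0,\cdot))$. Then \eqref{eq:jensen} gives
\[
\limsup_{N\to\infty}\EE\big[(p^N_t)^2m^N_t(f)\big]\le2h(t)+2\gamma_t(f).
\]
Since $p_t^2\le2(p^N_t)^2+2(p^N_t-p_t)^2$, we conclude from \eqref{eq:e1} that for every test function $f$,
\begin{equation}\label{eq:small}
p_t^2\limsup_{N\to\infty}\EE[m^N_t(f)]\le52\,h(t)+4\,m_t(f).
\end{equation}

\step{Step 2: reduction to finitely many test functions}
Let $0<\epsilon<1$, and choose a compact set $K\subseteq U$ with $m_t(U\setminus K)\le\epsilon$. The function $g(\rho)=\max_{x\in K}|b(\rho,x)-b(m_t,x)|$ is continuous on the compact space $\cP(K)$. Total variation is a supremum over continuous test functions $f$, so the open sets $\{\rho:g(\rho)<L|\rho(f)-m_t(f)|+\epsilon\}$ cover $\cP(K)$. Let $F$ index a finite subcover.

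Any $\mu\in\cP(U)$ lies within total variation distance $\mu(U\setminus K)$ of some $\rho\in\cP(K)$. Hence for $x\in K$,
\[
|b(\mu,x)-b(m_t,x)|\le L\max_{f\in F}|\mu(f)-m_t(f)|+2L\,\mu(U\setminus K)+\epsilon.
\]
For $x\notin K$ the left side is at most $2B$. Taking $\mu=m^N_t$, we obtain
\[
\frac1N\sum_i|\theta^i_t|^2\le3L^2\max_{f\in F}|m^N_t(f)-m_t(f)|^2+(12L^2+4B^2)\,m^N_t(U\setminus K)+3\epsilon^2.
\]
By \eqref{eq:e2} and \eqref{eq:small}, $\limsup_N\frac1N\sum_i\EE|\theta^i_t|^2\le C(h(t)+\epsilon)$, where $C$ depends only on $B$, $L$ and $p_T$. We let $\epsilon\to0$ and apply Fatou's lemma in \eqref{eq:h}. This gives $h(t)\le\frac C2\int_0^th(s)\,ds$ for $t\le T$, and so $h\equiv0$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:diff}}

(i) Brownian motion stays in a small ball about its starting point up to time $t$ with positive probability, so $P^0_\nu(\tau>t)>0$. Let $Z$ be the Girsanov density of $P^\beta_\nu$ with respect to $P^0_\nu$ on $[0,t]$. Then $Z^{-1}$ is an exponential martingale at time $t$ multiplied by $\exp\int_0^t|\beta(s,Y_s)|^2ds$, so $E^0_\nu[Z^{-1}]\le e^{B^2t}$. By the Cauchy-Schwarz inequality,
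\[
P^0_\nu(\tau>t)^2\le E^0_\nu[Z\,;\tau>t]\,E^0_\nu[Z^{-1}]\le e^{B^2t}P^\beta_\nu(\tau>t).
\]

(ii) By absolute continuity it suffices to treat Brownian motion started from a point of $U$. Let $\rho\in\cP(U)$ have a positive density. The law of $\tau$ under $P^0_\rho$ has at most countably many atoms. Hence there is $s\in(0,t)$ such that $P^0_{0,y}(\tau=s)=0$ for Lebesgue-almost every $y\in U$. Since $Y_{t-s}$ has a density, the Markov property at time $t-s$ gives the claim.

\medskip
(iii) For $0<\delta<t$, the Markov property gives $u_f(0,x)=E^\beta_{0,x}[u_f(\delta,Y_\delta)\,;\tau>\delta]$. By \eqref{eq:pinsker} with $\beta'=0$,
\[
\big|u_f(0,x)-E^0_{0,x}[u_f(\delta,Y_\delta)]\big|\le\tfrac12B\sqrt\delta+P^0_{0,x}(\tau\le\delta).
\]
The expectation on the left is the convolution of a bounded function with a Gaussian density, so it is continuous in $x$. As $\delta\to0$, the right side tends to zero uniformly on compact subsets of $U$. Thus $u_f(0,\cdot)$ is a locally uniform limit of continuous functions.\qed

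\medskip
By (ii), independent Brownian motions started in $U$ almost surely do not leave $U$ at the same finite time. By Girsanov's theorem the same holds for the solution of \eqref{eq:FV} between two jumps. This justifies the construction mentioned after Definition \ref{def:weak}.

\end{document}
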